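# Exact crossover energy for fractional-charge tunneling through a finite 1D correlated insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-channel wire of length $L$ with a correlation gap $2M$, attached to Fermi-liquid leads, crosses over at an energy $T_x$ from ideal conduction to tunneling of solitons of fractional charge $q$. So far $T_x$ has been known from an instanton estimate with an undetermined constant. We show that its prefactor does not depend on $L$, so that this estimate is too small by a factor growing as $\sqrt{ML}$. For smooth contacts we find $T_x$ in closed form, constant included, at any interaction strength that opens the gap. The contact maps onto a Rindler wedge of the sine-Gordon model, whose soliton spectrum we obtain at finite chemical potential. For abrupt contacts we find the constant at strong repulsion. We also calculate the current at voltages far above $1/L$.

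---

Shot noise has established that quasiparticles of a correlated electron liquid can carry a fraction of the electron charge [1]. A one-dimensional wire at commensurate filling offers such particles without a magnetic field. Ponomarenko and Nagaosa [2,3] showed that a finite piece of this insulator between Fermi-liquid leads behaves at low energy as a point contact for solitons of charge $q$. Its current and noise are then universal functions of $V/T_x$, and everything specific to the wire is contained in $T_x$. For this scale they estimated

$$T_x\simeq{\rm const}\,\sqrt{M/L}\;e^{-\kappa L/(1-g)},\qquad \kappa=\sqrt{M^2-q^2\mu^2},$$

where $\mu$ is the chemical potential, $g=q^2$ for spinless electrons, and the charge velocity is set to one. Later studies of gapped wires with leads [4–6] used semiclassics or the Luther–Emery point, at which solitons are free fermions. For an isolated segment without leads, the tunnel splitting has a length-independent prefactor [7,8]. To our knowledge, the amplitude for a soliton to pass from one lead to the other has not been calculated at general coupling.

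Here we calculate this amplitude. We first show that $T_x\propto e^{-\kappa L/(1-g)}$ with no power of $L$, for any contacts and any coupling. We then solve the contact at which the gap sets in smoothly, with an exponential tail. This gives the main result, Eq. (15), which has no undetermined constant and is nonperturbative in the interaction. It rests on the standard postulates of angular quantization of integrable field theory [9,10]. We state those that we need and test the result in three ways. For the abrupt contacts of Ref. [2] we obtain the constant semiclassically. Finally we extend the current–voltage curve beyond the range $V<1/L$ treated there. The energy $\sqrt{M/L}$ turns out to mark the minimum of the current.

We use the model of Ref. [2], in which single-electron backscattering is absent. Set $\hbar=e=1$ and measure $x$ by the plasmon time of flight. For spinless electrons at a filling with denominator $m\ge2$, normalize the charge field so that a soliton is a $2\pi$ kink, of charge $q=1/m$. The Euclidean action is

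$$S=\int d\tau\,dx\left[\frac{\gamma(x)}{8\pi}(\nabla\Phi)^2-U(x)\cos\Phi-\frac{q\mu}{2\pi}\partial_x\Phi\right].\tag{1}$$

In the leads $U=0$ and the stiffness is $\gamma(x)=g$. In the wire $\gamma(x)=\gamma=g/K$, where $K$ is the Luttinger parameter. The cosine has dimension $1/\gamma$ and opens a gap for $\gamma>1/2$. We write

$$\xi=\frac1{2\gamma-1},$$

and $M$ always denotes the exact soliton mass.

At low energy $\Phi$ is pinned in the wire. Let $O_L$ and $O_R$ advance it by $2\pi$ at the ends of the two leads, with $\langle O(\tau)O^\dagger(0)\rangle=|\tau|^{-g}$. The tunneling Hamiltonian and the crossover energy are

$$H_T=-t\,(O_LO_R+{\rm h.c.}),\qquad T_x=\frac2g\left[\frac{2\pi t}{\Gamma(g)}\right]^{1/(1-g)}.\tag{2}$$

This is the normalization of $T_x$ used in Ref. [2]. The exact current of this model [11] is $\sigma_0V$, with $\sigma_0=q^2/2\pi g$, times a known function of $qV/gT_x$ that tends to one as $V\to0$. Our task is to find $t$.

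*Length dependence* – We first express $t$ through a partition function. A lead contributes the action $(g/8\pi)\int(d\omega/2\pi)|\omega||\Phi_\omega|^2$ for the field at its end. Let that field make a $2\pi$ step whose derivative has Fourier transform $2\pi F(\omega)$. A step and an antistep a long time $\tau$ apart cost

$$g\int_0^\infty\frac{d\omega}{\omega}F^2(1-\cos\omega\tau)\simeq g\ln\frac{\tau}{a},
\qquad\text{where}\quad\int_0^\infty\frac{d\omega}{\omega}\left(F^2-e^{-a\omega}\right)=0.\tag{3}$$

With two leads, steps of fugacity $y$ therefore give $t=ya^g$.

Let $\mathcal Z_w$ be the partition function with $\Phi(\tau+\beta)=\Phi(\tau)+2\pi w$, where $\beta=1/T$. We take the leads long but finite and divide out the weight of a uniform winding in them. A single step then costs $(g/2)\sum_{n\ge1}F^2(2\pi nT)/n\simeq-(g/2)\ln(2\pi Ta)$ per lead. To first order in $t$,

$$\mathcal Z_1/\mathcal Z_0=\beta\,t\,(2\pi T)^g.\tag{4}$$

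Now compute the same ratio from Eq. (1), treating $x$ as time, as is done for isolated segments [8]. If $L$ is the length of the uniform part of the wire,

$$\mathcal Z_w=\langle B_R^w|e^{-LH_w}|B_L^w\rangle .$$

Here $H_w$ is the sine-Gordon Hamiltonian on a circle of circumference $\beta$, with topological charge $w$. Each state $|B^w\rangle$ results from integrating over one lead and its contact. It is invariant under shifts of $\tau$ and independent of $L$.

For $q\mu=ip$ with real $p$, the last term of Eq. (1) is a topological term that shifts the momentum along the circle by $pw$. Only states of that momentum contribute. The lowest is the vacuum for $w=0$. For $w=1$ it is one soliton, with energy $\sqrt{M^2+p^2}$ above the vacuum. All other states are separated from these by a gap. Continuing to real $\mu$ with $q|\mu|<M$, we obtain

$$\mathcal Z_1/\mathcal Z_0=b_L(\beta)\,b_R(\beta)\,e^{-\kappa L},\tag{5}$$

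where each $b$ is a ratio of overlaps belonging to one contact.

The corrections to Eq. (5) are exponentially small in $L$ or $\beta$, up to powers of these lengths. Equations (4) and (5) thus hold together when, for example, $\beta\propto L^2\to\infty$. Since the $b$'s do not depend on $L$, comparison gives

$$t=c\,e^{-\kappa L},\qquad T_x\propto e^{-\kappa L/(1-g)},\tag{6}$$

with $c$ independent of $L$. No power of $L$ appears because the soliton has a definite momentum, so there is no momentum integral to produce one.

*Smooth contact* – Let $U(x)$ vary slowly, and let $M(x)\propto U(x)^{\gamma\xi}$ be the local soliton mass. We assume that $M(x)\propto e^{x/\ell}$ in the left tail and that the right tail is its mirror image. An example is

$$M(x)=\frac M2\left[\tanh\frac{x}{2\ell}+\tanh\frac{L-x}{2\ell}\right],$$

a profile of the kind treated numerically at the Luther–Emery point in Ref. [6]. The Fermi-liquid lead begins at a distance $d$ outside the point where $M(x)\ell=1$. We work in the limit $M\ell\gg1$, $d\gg\ell$, with $\gamma$ and $\nu=q\mu\ell$ arbitrary but fixed.

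First take $d=\infty$, and regard

$$R=\ell M(x),\qquad \alpha=\tau/\ell$$

as polar coordinates. In the tail this map is conformal. It leaves the gradient term of Eq. (1) unchanged and multiplies the coupling of the cosine by a factor proportional to $R^{1/\gamma-2}$. That factor cancels the $x$ dependence of $U$. The contact is therefore the *uniform* sine-Gordon model with unit soliton mass, with the polar angle as time. In real time it is a Rindler wedge.

Where $M(x)$ departs from an exponential the surface is curved. This changes the soliton action by an amount of order $\int_{R>1}dx\,|(\ln M)''|/M(x)$, which vanishes as $M\ell\to\infty$.

In angular quantization, solitons that reach $R=\infty$ in the direction $\alpha$ are represented by Zamolodchikov–Faddeev operators $Z_\pm(\alpha)$ [9,10]. Let $Z_+$ add a soliton to the contact. We need

$$G_\pm(\alpha)=\langle Z_\mp(\alpha)Z_\pm(0)\rangle$$

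in the ground state at chemical potential $\nu$. These functions have three properties.

(i) They obey the exchange relation

$$G_\pm(\alpha)=S_T(\alpha)\,G_\mp(-\alpha)+S_R(\alpha)\,G_\pm(-\alpha).\tag{7}$$

The coefficients are the sine-Gordon scattering amplitudes [12] at rapidity $i\alpha$:

$$S_T=\frac{S_0\sin(\alpha/\xi)}{\sin[(\pi-\alpha)/\xi]},\qquad
S_R=\frac{S_0\sin(\pi/\xi)}{\sin[(\pi-\alpha)/\xi]},$$

$$S_0=-\exp\left\{2\int_0^\infty\frac{du}{u}[\chi(u)-1]\sinh\alpha u\right\},\qquad
\chi(u)=\frac12\left[1+\frac{\tanh(\pi u/2)}{\tanh(\pi\xi u/2)}\right].\tag{8}$$

Note that $\chi(0)=\gamma$ and $\chi(\infty)=1$.

(ii) For ${\rm Re}\,\alpha\ge0$ their only singularities are simple poles at $\alpha_n=\pi(1-n\xi)$, $n=0,1,\dots$. The pole at $\alpha=\pi$ describes one straight world line that misses the origin, and it has unit residue. The others are due to breathers. The residues of $(G_+,G_-)$ at $\alpha_n$ are proportional to $(1,(-1)^n)$, in accord with the charge parity of the $n$th breather.

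(iii) At large $|\alpha|$ in this half-plane, $G_\pm\simeq N\alpha^{-\gamma}e^{\mp\nu\alpha}$ with some constant $N$. This expresses that at long times the contact is the pinned end of a Luttinger liquid of stiffness $\gamma$.

Properties (i) and (ii), and the uniformity of the asymptotics in the half-plane, are the usual bootstrap postulates. The power and the exponent in (iii) select the physical state of the contact.

*Solution for the soliton spectrum* – We claim that (i)–(iii) have the unique solution

$$G_\pm(\alpha)=\frac{h(\alpha)}{h(\pi)}\,I(\alpha,\pm\nu),\qquad
I(\alpha,\nu)=\int_\nu^\infty d\epsilon\;e^{-\alpha\epsilon}\left[2\sinh\pi\xi\epsilon-2\sinh\pi\xi\nu\right]^{1/\xi}.\tag{9}$$

The integral is continued analytically from ${\rm Re}\,\alpha>\pi$, and

$$h(\alpha)=\alpha\exp\left\{-\int_0^\infty\frac{du}{u}\Big[(\chi-1)e^{-\alpha u}-(\gamma-1)e^{-u}\Big]\right\}
=\alpha^\gamma\exp\left\{-\int_0^\infty\frac{du}{u}(\chi-\gamma)e^{-\alpha u}\right\}.\tag{10}$$

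The first form shows that $h(\alpha)=S_0(\alpha)h(-\alpha)$. It also shows that $h$ is regular for ${\rm Re}\,\alpha\ge0$, with a simple zero at the origin and no other. The second form gives $h\simeq\alpha^\gamma$ at infinity. The function $h$ is that of Ref. [9].

To verify (i), replace the exponent $1/\xi$ in $I$ by an independent parameter $\lambda\in(-1,0)$ and take $\alpha$ real and small. Put $z_0=e^{\pi\xi\nu}$, and integrate

$$z^{-1-\lambda-\alpha/\pi\xi}\,(z-z_0)^\lambda\,(z+1/z_0)^\lambda$$

along the upper side of the real axis. The integral vanishes, since the contour can be closed above. The branch points divide the axis into four intervals. Substitute $z=e^{\pi\xi\epsilon}$ on the two positive ones and $z=-e^{-\pi\xi\epsilon}$ on the two negative ones. With $A=\alpha/\xi$ and $B=\pi\lambda$, the intervals give, from right to left,

$$I(\alpha,\nu)+e^{iB}I(-\alpha,-\nu)-e^{-iA}I(-\alpha,\nu)-e^{i(B-A)}I(\alpha,-\nu)=0 .$$

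Multiplying by $e^{i(A-B)}$ and taking the imaginary part, we find

$$\sin(B-A)\,I(\alpha,\nu)=\sin A\;I(-\alpha,-\nu)+\sin B\;I(-\alpha,\nu).\tag{11}$$

Continued to $\lambda=1/\xi$ and multiplied by $h(\alpha)=S_0h(-\alpha)$, this is Eq. (7).

To verify (ii), put $s=e^{-\pi\xi\epsilon}$. The integrand of $I$ becomes $e^{(\pi-\alpha)\epsilon}(1-2s\sinh\pi\xi\nu-s^2)^{1/\xi}$. The term $s^n$ of its expansion produces the pole at $\alpha_n$. Its coefficient has parity $(-1)^n$ in $\nu$ and equals one for $n=0$.

To verify (iii), note that the lower limit controls $I$ at large $\alpha$. There the integrand is $e^{-\alpha\epsilon}[2\pi\xi(\epsilon-\nu)\cosh\pi\xi\nu]^{1/\xi}$. Since $1+1/\xi=2\gamma$, we obtain (iii) with

$$N=C(\gamma)\,(2\cosh\pi\xi\nu)^{1/\xi},\qquad
C(\gamma)=\frac{(\pi\xi)^{1/\xi}\,\Gamma(2\gamma)}{\pi^{\gamma}}\exp\int_0^\infty\frac{du}{u}\,[\chi(u)-\gamma]\,e^{-\pi u}.\tag{12}$$

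For uniqueness take $1/\xi$ noninteger; the remaining values follow by continuity. Let $G=(G_+,G_-)$ be the solution (9) and $G'$ any other. The vector $\partial_\nu G$ also satisfies Eq. (7) and has poles of the same type, but it grows faster by a factor $\alpha$. Let $D$ be the determinant of any two of these three vectors.

By Eq. (7), $D(\alpha)=(S_R^2-S_T^2)D(-\alpha)$. The poles of $D$ at $\alpha_n$ are at most simple, because the residues there are parallel. At the origin $S_T=0$ and $S_R=-1$, so each vector vanishes and $D$ has at least a double zero. Now consider

$$D_0(\alpha)=h(\alpha)^2\,\frac{\Gamma[(\alpha-\pi)/\pi\xi]}{\Gamma[1+(\alpha+\pi)/\pi\xi]} .$$

By the reflection formula for $\Gamma$, it obeys the same equation as $D$. For ${\rm Re}\,\alpha\ge0$ it has exactly these simple poles and this double zero, and it behaves as $\alpha^{1-2\gamma}$ at infinity.

Hence $D/D_0$ is even, entire and bounded, and so constant. By (iii), the constant is nonzero for the pair $(G,\partial_\nu G)$ and zero for $(G,G')$. Cramer's rule then makes $G'$ a constant multiple of $G$. The residue at $\alpha=\pi$ fixes that multiple to one.

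*Crossover energy* – We now join the two contacts. The unit residue in (ii) corresponds to soliton states normalized to $2\pi\delta(\theta-\theta')$ in rapidity. An emission amplitude $\langle Z\rangle$ therefore produces, at $R\gg1$, the canonically normalized soliton field

$$\frac{\langle Z\rangle}{\sqrt2}\int\frac{d\theta}{2\pi}\,e^{-R\cosh\theta}\simeq\frac{\langle Z\rangle\,e^{-R}}{\sqrt{4\pi R}} .$$

One soliton at rest on a circle of circumference $R\beta/\ell$ has the field $(2R\beta/\ell)^{-1/2}$. Apart from the decay factor, the overlap in Eq. (5) is thus $b=\langle Z\rangle(\beta/2\pi\ell)^{1/2}$.

Between the contacts the soliton is alone, and at energy $E$ it decays according to the WKB action

$$W(E)=\int_{M(x)>|E|}dx\,\sqrt{M(x)^2-E^2}.$$

For the tanh profile above, $W(0)=ML$. With $\epsilon=E\ell$, each tail contributes $\int_{|\epsilon|}^R\sqrt{R'^2-\epsilon^2}\,dR'/R'\to R-\pi|\epsilon|/2$ to $W$. The operator $Z$, however, is defined as the coefficient of $e^{-R}$. The total exponent is therefore $W+\pi|\epsilon|$, and

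$$H_T=-\frac{e^{-W(E)-\pi|\epsilon|}}{2\pi\ell}\,Z_-^LZ_+^R+{\rm h.c.}\tag{13}$$

It remains to restore the Fermi-liquid leads. They alter the correlators only at frequencies of order $1/d\ll1/\ell$, where the contact is a pinned end. The calculation is then Gaussian, as for a barrier in a finite Luttinger wire [13]. Seen from the pinned end, the stiffness is

$$\gamma(\omega)=\gamma\,\frac{1-re^{-2\omega d}}{1+re^{-2\omega d}},\qquad r=\frac{\gamma-g}{\gamma+g}.$$

Insert this under the integral in Eq. (3) and expand in $r$. The correlator $N(\ell/\tau)^\gamma$ is multiplied by

$$\prod_{n\ge1}\left[1+\Big(\frac{\tau}{2nd}\Big)^2\right]^{-\gamma(-r)^n}\xrightarrow{\;\tau\gg d\;}P\left(\frac{\tau}{2d}\right)^{\gamma-g},
\qquad P=\exp\Big[2\gamma\sum_{n\ge2}(-r)^n\ln n\Big].\tag{14}$$

At low energy each $Z$ is thus $[NP\ell^\gamma(2d)^{g-\gamma}]^{1/2}$ times the corresponding normalized operator of Eq. (2). Combining Eqs. (2), (12) and (13) at $E=q\mu$, we arrive at

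$$\boxed{\;T_x=\frac2g\left[\frac{C(\gamma)\,P}{\Gamma(g)\,\ell}\;\ell^{\gamma}(2d)^{g-\gamma}\left(1+e^{-2\pi\xi q|\mu|\ell}\right)^{1/\xi}e^{-W(q\mu)}\right]^{1/(1-g)}\;}\tag{15}$$

The relative error vanishes as $M\ell\to\infty$ and $d/\ell\to\infty$, provided $T_xd\ll1$. The formula covers every $\gamma>1/2$, with or without breathers. Together with the known scaling function [11], it fixes the whole low-energy current–voltage curve.

We test the solution in three ways.

First, take free solitons with free leads, $\gamma=g=1$. Then $C=P=1$, and the transmission probability is $(2\pi t)^2=(1+e^{-2\pi|\nu|})^2e^{-2W}$. For $M(x)=M/\cosh(x/\ell)$ one has $W=\pi(M\ell-|\nu|)$. The exact transmission of the Dirac equation for this profile is

$$\frac{\cosh^2\pi\nu}{\cosh^2\pi\nu+\sinh^2\pi M\ell}.$$

The two expressions agree for $M\ell\gg1$, including the numerical factor.

Second, let $\nu\to\infty$. Then $I$ is a beta function and $G_+\propto e^{-\nu\alpha}/h(\alpha-\pi)$. By Eqs. (3) and (10), this is the correlator of a $2\pi$ step in a linear medium whose dissipative stiffness at frequency $u/\ell$ is $\chi(u)$.

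That stiffness can be found to first order in $\gamma-1$ without using integrability. The contact is filled with a Fermi gas of solitons. Its Fermi rapidity obeys $\cosh\theta=\nu/R$, and the time of flight from the edge of the gas is $\ell\theta$. The Thirring interaction between the two Fermi points is proportional to $v_F^2$, where $v_F=\tanh\theta$. The local stiffness is therefore $1+(\gamma-1)\tanh\theta$. Summing the plasmon reflections gives

$$1+(\gamma-1)\int_0^\infty\frac{\cos2u\theta}{\cosh^2\theta}\,d\theta=1+(\gamma-1)\frac{\pi u}{\sinh\pi u}.$$

This is precisely the expansion of $\chi(u)$ in Eq. (8).

Third, at the imaginary values $\nu=\pm i/2\xi$, Eq. (9) reduces to a phase factor times

$$\frac{h(\alpha)}{h(\pi)}\,\frac{\Gamma(1+2/\xi)\,\Gamma[(\alpha-\pi)/\pi\xi]}{\pi\xi\,\Gamma[1+(\alpha+\pi)/\pi\xi]} .$$

This is Lukyanov's two-point function in the quantum-group-invariant vacuum, Eq. (4.13) of Ref. [9]. Our solution extends it to the real chemical potentials needed for transport. Related functions occur as twist-field form factors on surfaces with finitely many sheets [14].

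*Abrupt contact* – In the geometry of Ref. [2], both $U$ and $\gamma$ jump at $x=0$ and $x=L$. We compute $c$ in Eq. (6) at $\mu=0$ for $\gamma\gg1$, where semiclassics is controlled. The wire action is then of order $\gamma$ and the lead action of order $g$. The saddle point is the straight kink $4\arctan e^{\omega_0\tau}$ with free ends, where $\omega_0\simeq\pi M/2\gamma$ is the plasma frequency. The lead action need only be evaluated on this kink.

Fluctuations have wave numbers $k_n=\pi n/L$ along the wire. For $n\ge1$ the ratio of determinants with and without the kink is $(\Omega_n-\omega_0)/(\Omega_n+\omega_0)$, where $\Omega_n^2=k_n^2+\omega_0^2$. For $n=0$, with the zero mode removed, it is $1/4\omega_0^2$. The fugacity is therefore

$$y=\sqrt{\frac{ML}{2\pi}}\;2\omega_0\,\exp\Big[-M_{cl}L+\sum_{n\ge1}{\rm arsinh}\frac{\omega_0}{k_n}\Big],$$

with $M_{cl}$ the classical mass. Write the summand as $\ln(\Omega_n+\omega_0)-\ln k_n$. Apply the Poisson formula to the first term and Stirling's formula to the second. With a common ultraviolet cutoff,

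$$\sum_{n\ge1}{\rm arsinh}\frac{\omega_0}{k_n}\simeq\frac L\pi\int_0^\infty dk\;{\rm arsinh}\frac{\omega_0}{k}-\frac12\ln(4\omega_0L).\tag{16}$$

The integral, together with the bulk counterterm, converts $M_{cl}$ into $M$. The logarithm cancels the $\sqrt L$ of the zero mode, as in the isolated segment [7].

The kink has $F=1/\cosh(\pi\omega/2\omega_0)$. To evaluate Eq. (3), expand the identity

$$\int_0^\infty\frac{u^{s-1}\,du}{\cosh^2u}=2^{2-s}(1-2^{2-s})\,\Gamma(s)\,\zeta(s-1)$$

at $s=0$. This gives $a\omega_0=2^{4/3}\pi e^{12\zeta'(-1)}\approx1.087$. Hence, to leading order in $1/\gamma$,

$$T_x=\frac2g\left[\frac{\sqrt{2\pi M\omega_0}}{\Gamma(g)}\left(\frac{1.087}{\omega_0}\right)^{g}e^{-ML}\right]^{1/(1-g)}.\tag{17}$$

This confirms Eq. (6) by an independent route. Reference [2] set the prefactor by the bending time $\sqrt{L/M}$ of the soliton line. Bending, however, only displaces the two ends of the line relative to each other. Each lead feels the step at its own end, whose duration does not grow with $L$.

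*Transport above the crossover* – Equation (6) gives the amplitude $t(E)=c\,e^{-L\sqrt{M^2-E^2}}$ for a soliton of energy $E$. The constant $c$ and the form of the operators $O$ change only on the energy scale of a contact. That scale is the smaller of $M$ and the lightest neutral mass for an abrupt contact, and $1/d$ for a smooth one. It does not depend on $L$.

Below this scale each $O$ has the spectral density $\omega^{g-1}/\Gamma(g)$. At zero temperature and $V\gg T_x$, the golden rule gives

$$J=\frac{2\pi q\,c^2}{\Gamma(g)^2}\int_{q\mu_R}^{q\mu_L}dE\,\big[(q\mu_L-E)(E-q\mu_R)\big]^{g-1}e^{-2L\sqrt{M^2-E^2}}.\tag{18}$$

The transfers are rare and independent, so the shot noise is $\delta J^2=qJ$ throughout this range.

For a symmetric bias $\mu_L=-\mu_R=V/2$ with $L(qV)^4\ll M^3$, we expand the square root and find

$$J=\frac{2\pi q\,t(0)^2}{\Gamma(2g)}\,(qV)^{2g-1}\;{}_1F_1\!\left(\frac12;\,g+\frac12;\,\frac{q^2V^2L}{4M}\right).\tag{19}$$

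The negative differential conductance found in Ref. [2] for $g<1/2$ thus continues far beyond $V\sim1/L$. It ends in a minimum of the current at $qV\sim\sqrt{M/L}$. For $q=1/2$ the minimum lies at $qV\approx1.2\sqrt{M/L}$.

For smooth contacts the solution (9) reaches still higher voltages. Define the soliton spectral function by $G_+(\alpha)=\int_\nu^\infty d\epsilon\,\rho(\epsilon,\nu)e^{-\alpha\epsilon}$. When $qV\gg1/d$ the factor (14) drops out at leading order. For any fixed $\nu_{L,R}=q\mu_{L,R}\ell$, Eq. (13) then gives

$$J=\frac{q}{2\pi\ell}\int_{\nu_R}^{\nu_L}d\epsilon\;\rho(-\epsilon,-\nu_L)\,\rho(\epsilon,\nu_R)\,e^{-2W(\epsilon/\ell)-2\pi|\epsilon|}.\tag{20}$$

This formula includes the emission of any number of plasmons at both contacts. At $\gamma=1$ one has $\rho=2\cosh\pi\epsilon$, and it becomes the Landauer formula.

For electrons with spin at a filling with even denominator $m$, the spin mode decouples and the charge mode is again described by Eq. (1) [2]. We have kept $q$ and $g$ as separate symbols, so all the formulas apply with $q=2/m$ and $g=q^2/2$. For the Mott–Hubbard insulator, $g=1/2$, Eq. (2) reads $T_x=16\pi t^2$. In this case Eq. (19) describes how the current rises from its plateau.

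The results bear on how the fractional charge could be extracted from a series of wires. With identical contacts, $\ln T_x$ is linear in $L$ with slope $-\kappa/(1-g)$ and has no $\ln L$ term. For smooth contacts, Eq. (15) fixes the intercept as well. The intercept for an abrupt contact at intermediate coupling remains open, because the mapping to a wedge does not apply there.

## References

[1] L. Saminadayar et al., Phys. Rev. Lett. **79**, 2526 (1997); R. de-Picciotto et al., Nature **389**, 162 (1997).

[2] V. V. Ponomarenko and N. Nagaosa, arXiv:cond-mat/9806136.

[3] V. V. Ponomarenko and N. Nagaosa, arXiv:cond-mat/9711167.

[4] I. V. Krive, A. S. Rozhavsky, E. R. Mucciolo and L. E. Oxman, arXiv:cond-mat/9911103.

[5] M. Garst, D. S. Novikov, A. Stern and L. I. Glazman, Phys. Rev. B **77**, 035128 (2008).

[6] P. P. Aseev, D. Loss and J. Klinovaja, arXiv:1803.07359.

[7] C. Chen and F. J. Burnell, arXiv:1507.08000.

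[8] Z. Bajnok, L. Palla and G. Takács, Nucl. Phys. B **716**, 519 (2005).

[9] S. Lukyanov, Commun. Math. Phys. **167**, 183 (1995); arXiv:hep-th/9307196.

[10] V. Brazhnikov and S. Lukyanov, arXiv:hep-th/9707091.

[11] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995); U. Weiss, Solid State Commun. **100**, 281 (1996).

[12] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. (N.Y.) **120**, 253 (1979).

[13] A. Furusaki and N. Nagaosa, arXiv:cond-mat/9604193; V. V. Ponomarenko and N. Nagaosa, arXiv:cond-mat/9709262.

[14] O. A. Castro-Alvaredo and B. Doyon, arXiv:0802.4231; D. X. Horváth, P. Calabrese and O. A. Castro-Alvaredo, arXiv:2105.13982.
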